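\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\vol}{vol}
\newcommand{\oP}{\overline{P}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\db}{\overline{\partial}_b}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal contact forms for the $Q'$-curvature]{A short construction of extremal contact forms for the $Q'$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

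\begin{abstract}
We give a short proof of the theorem of Case, Hsiao and Yang that the $II$-functional of a compact embeddable pseudo-Einstein three-manifold has a smooth minimizer whenever the $P'$-operator is nonnegative, its kernel is $\bR$, and the total $Q'$-curvature is less than $16\pi^2$. The threshold $16\pi^2$ comes from a first-order Cauchy-type formula on the Heisenberg group. Smoothness comes from the classical Sobolev estimates for $\db$. No Green's function or parametrix for $P'$ or $\sqrt{P'}$ is needed.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A strictly pseudoconvex CR manifold determines its contact form only up to a positive factor, and one would like to fix this factor by a curvature condition. In four-dimensional conformal geometry, Chang and Yang~\cite{ChangYang} found metrics of constant $Q$-curvature by minimizing a functional called $II$. Branson, Fontana and Morpurgo~\cite{BFM} discovered its counterpart on the CR spheres, where it is defined on the space $\mP$ of CR pluriharmonic functions. The operator $P_4'$ and the curvature $Q_4'$ which enter this functional were defined on pseudo-Einstein three-manifolds by Case and Yang~\cite{CaseYang}, and extended to higher dimensions by Hirachi~\cite{Hirachi}.

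Let $(M^3,T^{1,0}M,\theta)$ be compact and pseudo-Einstein. All integrals are taken against $\theta\wedge d\theta$, and $\norm{\cdot}$ is the $L^2$-norm. Let $\tau$ be the orthogonal projection onto the $L^2$-closure of $\mP$, and put $\oP_4'=\tau P_4'$ and $\oQ_4'=\tau Q_4'$. The functional in question is
\begin{equation}
\label{eqn:II}
II(w)=\int_M w\,\oP_4'w+2\int_M\oQ_4'w-\left(\int_M\oQ_4'\right)\log\fint_M e^{2w},\qquad w\in\mP .
\end{equation}
Our aim is to give a short proof of the following result of Case, Hsiao and Yang~\cite[Theorem~1.1]{CHY}.

\begin{thm}
\label{thm:main}
Let $(M^3,T^{1,0}M,\theta)$ be compact, embeddable and pseudo-Einstein. Assume that
\[ \oP_4'\geq0,\qquad \ker\oP_4'=\bR,\qquad \int_M\oQ_4'<16\pi^2 . \]
Then $II$ attains its infimum over $\mP$ at a smooth function $w\in\mP$, and the $\oQ_4'$-curvature of $e^w\theta$ is constant.
\end{thm}

Two things must be proved: a Moser--Trudinger inequality with the correct leading constant, and the smoothness of weak minimizers. In~\cite{CHY}, the inequality is deduced from a theorem of Fontana and Morpurgo~\cite{FM} and an expansion of the Green's function of $(\oP_4')^{1/2}$. That expansion takes up most of the article. It uses the Boutet de Monvel--Sj\"ostrand theorem~\cite{BS}, Hsiao's description of $\tau$~\cite{Hsiao}, and resolvent estimates in both the classical and the nonisotropic calculus. Smoothness requires a further parametrix. Later approaches also start from Green's function asymptotics or their consequences. Maalaoui's probabilistic construction~\cite{Maalaoui} uses the logarithmic singularity of the Green's function of $\oP_4'$, and the flow of Maalaoui and Martino~\cite{MM} uses the inequality of~\cite{CHY}.

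We work instead with the local CR functions $f$ whose real part is $w$. Let $T$ be the Reeb field, let $\Delta_b$ be the sublaplacian, and set
\[ D:=T-i\Delta_b . \]
Then $Tf=Dw$, and $\int w\,P_4'w$ equals $2\norm{Dw}^2$ up to a term of lower order. Thus the task is to estimate a CR function by one of its first derivatives. This is a local problem, and an integration by parts in Darboux coordinates solves it.

\begin{thm}
\label{thm:mt}
On any compact strictly pseudoconvex pseudohermitian three-manifold there is a constant $C$ such that, for all $w\in\mP$,
\begin{equation}
\label{eqn:mt}
\log\int_M e^{2\abs{w}}\leq\frac{1}{8\pi^2}\norm{Dw}^2+C\bigl(1+\norm{w}+\norm{Dw}\bigr).
\end{equation}
\end{thm}

None of the other hypotheses of Theorem~\ref{thm:main} is needed here. Under those hypotheses, Theorem~\ref{thm:mt} yields the inequality of~\cite[Theorem~3.1]{CHY} with $1/(16\pi^2)$ replaced by any larger number. This is enough, because the bound on $\int\oQ_4'$ is strict. We neither use nor reprove the endpoint inequality or the Green's function expansion of~\cite{CHY}.

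The same functions $f$ give smoothness. The Euler equation controls the Szeg\H{o} projection of $T^2f$, and the equation $\db f=0$ controls $\db T^2f$. Together they control $T^2f$, and then ordinary elliptic regularity applies to $f$. This step uses the classical Sobolev estimates for $\db$ on an embeddable manifold (Theorem~\ref{thm:dbar}), which are also taken as known in~\cite{CHY}. They are the only analytic result we quote beyond textbook material.

Several ideas are borrowed. The variational scheme is that of~\cite{ChangYang,CHY}. The insight that $P_4'$ behaves on $\mP$ like an elliptic operator of order two is due to~\cite{CHY}. Lemma~\ref{lem:cauchy} is a form of the relative fundamental solution of the Lewy operator found by Greiner, Kohn and Stein~\cite{GKS}, with the Szeg\H{o} kernel written as a $T$-derivative. Regularizing the kernel and freezing the CR structure at a point follow Folland and Stein~\cite{FS}. Splitting a potential at a well-chosen radius to obtain exponential integrability goes back to Hedberg~\cite{Hedberg}.

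Section~\ref{sec:bg} fixes conventions and rewrites the energy in terms of $D$. Section~\ref{sec:mt} proves Theorem~\ref{thm:mt}. Section~\ref{sec:min} deduces Theorem~\ref{thm:main} with the help of a regularity theorem, which is proved in Section~\ref{sec:reg}.

\section{Some pseudohermitian identities}
\label{sec:bg}

Throughout, $(M^3,T^{1,0}M,\theta)$ is compact and strictly pseudoconvex, with the conventions of~\cite{CHY}. Let $Z_1$ be a local frame of $T^{1,0}M$ with $-i\,d\theta(Z_1,Z_{\bar1})=1$, and let $(\theta^1,\theta^{\bar1},\theta)$ be dual to $(Z_1,Z_{\bar1},T)$. Subscripts denote Tanaka--Webster derivatives, so that $u_{1\bar1}=\nabla_{\bar1}\nabla_1u$. We write $R$ for the scalar curvature, $A_{11}$ for the torsion, and $H^s$ for the ordinary (isotropic) Sobolev spaces.

The sublaplacian is $\Delta_bu=u_{1\bar1}+u_{\bar11}$. Since $u_{1\bar1}-u_{\bar11}=iTu$ by~\cite[Lemma~2.3]{Lee}, we have
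\begin{equation}
\label{eqn:D}
2u_{1\bar1}=iDu .
\end{equation}
A function $f$ is \emph{CR} if $\db f=0$, that is, if $f_{\bar1}=0$. In this case $\Delta_bf=f_{1\bar1}=iTf$. The space $\mP$ consists of the smooth real functions which are locally real parts of smooth CR functions. If $w=\Real f$ with $f$ CR, then $f_1=2w_1$, and so $Tf=Dw$ by~\eqref{eqn:D}. Hence
\begin{equation}
\label{eqn:df}
df=2w_1\,\theta^1+(Dw)\,\theta .
\end{equation}
In particular, for each $w\in\mP$ the right side of~\eqref{eqn:df} is a closed one-form on all of $M$ with real part $dw$ (cf.~\cite{Lee}).

\begin{defn}
The \emph{energy space} $\mH$ is the closure of $\mP$ in the Hilbert space of real functions $w\in L^2$ with $Dw\in L^2$, normed by $\norm{w}_{\mH}^2=\norm{w}^2+\norm{Dw}^2$.
\end{defn}

For real $w$ we have $\abs{Dw}^2=(Tw)^2+(\Delta_bw)^2$.

\begin{lem}
\label{lem:potential}
The space $\mH$ embeds continuously in $H^1(M)$ and compactly in $L^2(M)$. Let $U$ be a Euclidean ball whose closure lies in a coordinate chart. Then for each $w\in\mH$ there is an $f\in H^1(U)$ with
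\[ \Real f=w,\qquad \db f=0,\qquad Tf=Dw,\qquad \norm{f}_{H^1(U)}\leq C_U\norm{w}_{\mH} . \]
If $w\in\mP$, then $f$ is smooth.
\end{lem}

\begin{proof}
For $w\in\mP$,
\begin{equation}
\label{eqn:interp}
2\int_M\abs{w_1}^2=-\int_Mw\,\Delta_bw\leq\norm{w}\,\norm{Dw} .
\end{equation}
With Rellich's theorem, this proves the first assertion. Let $f$ be the primitive on $U$ of the closed form~\eqref{eqn:df}, normalized by $\Real f=w$ and $\int_U\Imaginary f=0$. The bound on $f$ follows from~\eqref{eqn:interp} and the Poincar\'e inequality. The linear map $w\mapsto f$ then extends to $\mH$ by continuity.
\end{proof}

Suppose now that $\theta$ is \emph{pseudo-Einstein}, meaning that $\nabla_1R=i\nabla_{\bar1}A_{11}$. The Paneitz operator and the $P'$-operator are then
\begin{align*}
P_4u&=\Delta_b^2u+T^2u-4\Imaginary(A_{11}u_{\bar1})_{\bar1},\\
P_4'u&=4\Delta_b^2u-8\Imaginary(A_{11}u_{\bar1})_{\bar1}-4\Real(Ru_1)_{\bar1}.
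\end{align*}
We recall the following facts from~\cite{CaseYang}. The operator $P_4$ is formally self-adjoint and vanishes on $\mP$. The $Q'$-curvature $Q_4'$ is a smooth function. If $w\in\mP$, then $\hat\theta=e^w\theta$ is pseudo-Einstein and
\begin{equation}
\label{eqn:Qtrans}
e^{2w}\hat Q_4'=Q_4'+P_4'w+\tfrac12P_4(w^2).
\end{equation}

Subtracting $2P_4u=0$ from $P_4'u$ removes the torsion:
\[ P_4'u=2\Delta_b^2u-2T^2u-4\Real(Ru_1)_{\bar1},\qquad u\in\mP . \]
Therefore $\int v\,\oP_4'u=\int v\,P_4'u=E(u,v)$ for $u,v\in\mP$, where
\begin{equation}
\label{eqn:E}
E(u,v):=2\int_M\Bigl(Tu\,Tv+\Delta_bu\,\Delta_bv+R\,(u_1v_{\bar1}+u_{\bar1}v_1)\Bigr).
\end{equation}
This is a bounded symmetric form on $\mH$. Writing $E(w)=E(w,w)$, we obtain from~\eqref{eqn:interp} that
\begin{equation}
\label{eqn:garding}
\bigl\lvert E(w)-2\norm{Dw}^2\bigr\rvert\leq C\norm{w}\,\norm{Dw},\qquad w\in\mH .
\end{equation}

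\section{The Moser--Trudinger inequality for CR pluriharmonic functions}
\label{sec:mt}

The Heisenberg group $\bH^1=\bC\times\bR$ has the product
\[ (z,t)\cdot(z',t')=\bigl(z+z',\,t+t'+2\Imaginary(z\overline{z'})\bigr). \]
The contact form $\theta_0=dt+i(z\,d\bar z-\bar z\,dz)$, its Reeb field $T=\partial_t$, and the field $Z=\partial_z+i\bar z\partial_t$ are left-invariant. The fields $Z$ and $\oZ$ span the complexified kernel of $\theta_0$. We integrate against the bi-invariant measure $\theta_0\wedge d\theta_0=4\,dx\,dy\,dt$, where $z=x+iy$. Put $\rho=(\abs{z}^4+t^2)^{1/4}$. The set $\{\rho<r\}$ corresponds to a half-disc of radius $r^2$ in the variables $(\abs{z}^2,t)$, so its volume is $4\pi\cdot\frac\pi2r^4=2\pi^2r^4$. Hence, for $\phi\geq0$,
\begin{equation}
\label{eqn:polar}
\int_{\bH^1}\phi(\rho)=8\pi^2\int_0^\infty\phi(r)\,r^3\,dr .
\end{equation}

\begin{lem}
\label{lem:cauchy}
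Let $a=\bar z/\rho^4$ and $b=i/(\abs{z}^2+it)$. For every $F\in C_0^\infty(\bH^1)$,
\[ 4\pi^2F(0)=-\int_{\bH^1}\bigl(a\,\oZ F+b\,TF\bigr). \]
\end{lem}

\begin{proof}
For $\varepsilon>0$ put $\psi=\varepsilon+\abs{z}^2+it$. Then $\oZ\psi=2z$ and $\oZ\bar\psi=0$, so
\[ \oZ\Bigl(\frac{\bar z}{\psi\bar\psi}\Bigr)+T\Bigl(\frac{i}{\psi}\Bigr)=\frac{\psi-2\abs{z}^2}{\psi^2\bar\psi}+\frac1{\psi^2}=\frac{2\varepsilon}{\psi^2\bar\psi}=:\kappa_\varepsilon . \]
Multiply by $F$, integrate by parts, and let $\varepsilon\to0$. Since $\abs{\psi}\geq\rho^2$, dominated convergence shows that the left side gives $-\int(a\,\oZ F+b\,TF)$. On the right, $\kappa_\varepsilon(z,t)=\varepsilon^{-2}\kappa_1(z/\sqrt\varepsilon,t/\varepsilon)$, and $\kappa_1=O((1+\rho)^{-6})$ is integrable. Thus $\int\kappa_\varepsilon F\to F(0)\int\kappa_1$. With $c=1+\abs{z}^2$,
\[ \int_{\bH^1}\kappa_1=8\int_{\bC}\int_{\bR}\frac{c-it}{(c^2+t^2)^2}\,dt\,dx\,dy=4\pi\int_{\bC}\frac{dx\,dy}{(1+\abs{z}^2)^2}=4\pi^2 . \qedhere \]
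\end{proof}

We now transfer this formula to $M$. By Darboux's theorem, a neighborhood of any given point can be identified with an open subset of $\bH^1$ so that $\theta=\theta_0$. Fix Euclidean balls $V\Subset U$ about the point, with $\overline U$ inside this chart. Since the Levi form is positive, $T^{0,1}M$ is spanned in the chart by $\oZ+\mu Z$ for a smooth function $\mu$ with $\abs{\mu}<1$. For $p\in\overline V$ define
\[ L_p(z,t)=\biggl(\frac{z+\mu(p)\bar z}{\sqrt{1-\abs{\mu(p)}^2}},\,t\biggr),\qquad \Phi_p(\xi)=p\cdot L_p\xi . \]
Choose $\delta>0$ so that $\Phi_p(\{\rho\leq\delta\})\subset U$ for all $p\in\overline V$.

The map $L_p$ acts linearly on the $z$-plane with determinant one. Therefore $\Phi_p$ preserves $\theta_0$, and with it $T$ and the measure. Its differential at the origin sends $\oZ$ to a multiple of $\oZ+\mu(p)Z$. It follows that the pullback of $T^{0,1}M$ by $\Phi_p$ is spanned by $\oZ+\mu_pZ$, where $\mu_p(\xi)$ is smooth in $(p,\xi)$ and $\mu_p(0)=0$. By compactness,
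\begin{equation}
\label{eqn:mu}
\abs{\mu_p}\leq C\rho\quad\text{and}\quad\abs{Z\mu_p}\leq C\qquad\text{on $\{\rho\leq\delta\}$, uniformly in $p\in\overline V$.}
\end{equation}

\begin{lem}
\label{lem:pointwise}
There is a constant $C$ such that, for all $w\in\mP$ and $p\in V$,
\begin{equation}
\label{eqn:pointwise}
\abs{w(p)}\leq\frac1{4\pi^2}\int_{\rho<\delta}\frac{\abs{Dw}\circ\Phi_p}{\rho^2}+C\norm{w}_{\mH} .
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be given on $U$ by Lemma~\ref{lem:potential}, and put $f_p=f\circ\Phi_p$. Then $\oZ f_p=-\mu_pZf_p$ and $Tf_p=(Dw)\circ\Phi_p$. Fix $\chi\in C_0^\infty(\{\rho<\delta\})$ with $0\leq\chi\leq1$ and $\chi(0)=1$. Apply Lemma~\ref{lem:cauchy} to $F=\chi f_p$, and integrate the term containing $Zf_p$ by parts. This gives
\begin{equation}
\label{eqn:rep}
4\pi^2f(p)=-\int\chi b\,Tf_p-\int e_pf_p,\qquad e_p:=a\,\oZ\chi+b\,T\chi+Z(\chi a\mu_p).
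\end{equation}
The origin contributes nothing to this integration by parts. Indeed, $a\mu_p=O(\rho^{-2})$, so a cutoff at $\rho\simeq\varepsilon$ produces an error $O(\varepsilon^{-2}\cdot\varepsilon^{-1}\cdot\varepsilon^4)$.

By homogeneity, $\abs{a}\leq\rho^{-3}$ and $\abs{Za}\leq C\rho^{-4}$. Hence~\eqref{eqn:mu} gives $\abs{e_p}\leq C\rho^{-3}$, and by~\eqref{eqn:polar} the functions $e_p$ are bounded in $L^{6/5}$. H\"older's inequality and the three-dimensional Sobolev embedding $H^1(U)\subset L^6(U)$ now yield
\[ \Bigl\lvert\int e_pf_p\Bigr\rvert\leq C\norm{f}_{L^6(U)}\leq C\norm{w}_{\mH} . \]
Since $\abs{w}\leq\abs{f}$ and $\abs{b}=\rho^{-2}$, the lemma follows from~\eqref{eqn:rep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mt}]
Put $m=\norm{Dw}$. If $m=0$, then $w$ is constant by~\eqref{eqn:interp} and the claim is clear. Assume that $m>0$. Given $\sigma\geq0$, split the integral in~\eqref{eqn:pointwise} at the radius $r=\delta e^{-2\pi^2\sigma^2}$. By the Cauchy--Schwarz inequality and~\eqref{eqn:polar}, the region $r\leq\rho<\delta$ contributes at most
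\[ \frac{m}{4\pi^2}\Bigl(8\pi^2\log\frac\delta r\Bigr)^{1/2}=m\sigma . \]
Let $J(p)$ be the contribution of the region $\rho<r$. Let $g$ equal $\abs{Dw}$ on $U$ and zero on the rest of $\bH^1$. Since $\rho\circ L_p$ is uniformly comparable to $\rho$, the substitution $\eta=L_p\xi$ gives
\[ J(p)\leq C\int_{\rho(\eta)<Cr}\frac{g(p\cdot\eta)}{\rho(\eta)^2}\,d\eta . \]
Right translations preserve the measure, so Minkowski's inequality and~\eqref{eqn:polar} give $\norm{J}_{L^2(V)}\leq Cr^2m$. By Chebyshev's inequality, $J\leq m$ outside a subset of $V$ of volume at most $Cr^4$. Covering $M$ by finitely many balls $V$, we find a constant $C_0$ such that
\[ \vol\bigl\{\abs{w}>m\sigma+C_0\norm{w}_{\mH}\bigr\}\leq Ce^{-8\pi^2\sigma^2}\qquad\text{for all $\sigma\geq0$.} \]
Integrating this bound gives
\[ e^{-2C_0\norm{w}_{\mH}}\int_Me^{2\abs{w}}\leq\vol M+Cm\int_0^\infty e^{2m\sigma-8\pi^2\sigma^2}\,d\sigma\leq C(1+m)\,e^{m^2/(8\pi^2)} . \]
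Taking logarithms proves~\eqref{eqn:mt}.
\end{proof}

By Fatou's lemma, \eqref{eqn:mt} holds for all $w\in\mH$. Applying it to $2w$ shows that
\begin{equation}
\label{eqn:L2}
\text{$w\mapsto e^{2w}$ maps bounded subsets of $\mH$ to bounded subsets of $L^2(M)$.}
\end{equation}

\section{Minimizing the $II$-functional}
\label{sec:min}

We need the following regularity theorem. Its proof, given in Section~\ref{sec:reg}, does not depend on the present section.

\begin{thm}
\label{thm:reg}
Let $(M^3,T^{1,0}M,\theta)$ be compact, embeddable and pseudo-Einstein. Let $\lambda\in\bR$ and $q\in C^\infty(M,\bR)$. If $w\in\mH$ satisfies
\begin{equation}
\label{eqn:weak}
E(w,v)=\int_M(\lambda e^{2w}-q)\,v\qquad\text{for all $v\in\mP$,}
\end{equation}
then $w\in\mP$. In particular, $w$ is smooth.
\end{thm}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:main}. By density, $E\geq0$ on $\mH$. Thus $E$ is convex and continuous, and hence weakly lower semicontinuous. Let $\mH_0=\{w\in\mH:\int w=0\}$.

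\begin{lem}
\label{lem:gap}
On $\mH_0$, the function $E^{1/2}$ is a norm equivalent to $\norm{\cdot}_{\mH}$.
\end{lem}

\begin{proof}
By~\eqref{eqn:garding}, $\norm{w}_{\mH}^2\leq E(w)+C\norm{w}^2$. It therefore suffices to rule out a sequence $w_j\in\mH_0$ with $\norm{w_j}=1$ and $E(w_j)\to0$. Such a sequence is bounded in $\mH$. A subsequence converges weakly in $\mH$ and strongly in $L^2$ to some $w\in\mH_0$ with $\norm{w}=1$ and $E(w)=0$. The Cauchy--Schwarz inequality for $E$ gives $E(w,\cdot)=0$. By Theorem~\ref{thm:reg}, $w\in\mP$, and so $\oP_4'w=0$. Then $w$ is a constant of mean zero, which contradicts $\norm{w}=1$.
\end{proof}

\begin{prop}
\label{prop:onofri}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\[ \log\fint_Me^{2w}\leq\Bigl(\frac1{16\pi^2}+\varepsilon\Bigr)E(w)+C_\varepsilon\qquad\text{for all $w\in\mH_0$.} \]
\end{prop}

\begin{proof}
Give $\mH_0$ the inner product $E$. Choose finite-dimensional subspaces $X_1\subset X_2\subset\cdots$ of $\mP\cap\mH_0$ with dense union, and fix $\eta>0$. For some $n$ we have $\norm{u}\leq\eta E(u)^{1/2}$ for all $u\in X_n^\perp$. Indeed, any sequence of unit vectors $u_n\in X_n^\perp$ tends weakly to zero, and hence tends to zero in $L^2$.

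Write $w=v+u$ with $v\in X_n$ and $u\in X_n^\perp$, so that $E(w)=E(v)+E(u)$. Since $X_n$ is a finite-dimensional space of smooth functions, $\sup\abs{v}\leq C_\eta E(w)^{1/2}$. By~\eqref{eqn:garding} and Lemma~\ref{lem:gap}, $2\norm{Du}^2\leq(1+C\eta)E(w)$, with $C$ independent of $\eta$. Applying~\eqref{eqn:mt} to $u$ gives
\[ \log\int_Me^{2w}\leq2\sup\abs{v}+\log\int_Me^{2u}\leq\frac{1+C\eta}{16\pi^2}E(w)+C_\eta\bigl(1+E(w)^{1/2}\bigr). \]
Now take $\eta$ small and apply Young's inequality to the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\int\oQ_4'=\int Q_4'$. The functional~\eqref{eqn:II} extends to $\mH$ as
\[ II(w)=E(w)+2\int_MQ_4'w-k\log\fint_Me^{2w} . \]
It is unchanged when a constant is added to $w$, so we minimize over $\mH_0$. If $k\leq0$, then $-k\log\fint e^{2w}\geq0$ on $\mH_0$ by Jensen's inequality. If $0<k<16\pi^2$, we use Proposition~\ref{prop:onofri} with $k(\frac1{16\pi^2}+\varepsilon)<1$. In both cases, Lemma~\ref{lem:gap} gives a constant $c>0$ such that
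\[ II(w)\geq c\norm{w}_{\mH}^2-C\qquad\text{for all $w\in\mH_0$.} \]

A minimizing sequence $w_j\in\mH_0$ is therefore bounded. After passing to a subsequence, it converges to some $w\in\mH_0$ weakly in $\mH$, strongly in $L^2$, and almost everywhere. By~\eqref{eqn:L2} the functions $e^{2w_j}$ are uniformly integrable, so $\int e^{2w_j}\to\int e^{2w}$. Since $E$ is weakly lower semicontinuous, $w$ minimizes $II$ over $\mH$.

Differentiating $II$ at $w$ in the directions $v\in\mP$ gives~\eqref{eqn:weak} with $q=Q_4'$ and $\lambda=k/\int e^{2w}$. By Theorem~\ref{thm:reg}, $w\in\mP$. The contact form $\hat\theta=e^w\theta$ has volume form $e^{2w}\theta\wedge d\theta$. Since $P_4(w^2)$ is orthogonal to $\mP$, it follows from~\eqref{eqn:Qtrans} that
\[ \int_M(\hat Q_4'-\lambda)\,v\;\hat\theta\wedge d\hat\theta=E(w,v)+\int_M(Q_4'-\lambda e^{2w})\,v=0\qquad\text{for all $v\in\mP$.} \]
Hence the projection determined by $\hat\theta$ sends $\hat Q_4'$ to the constant $\lambda$.
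\end{proof}

\section{The regularity of weak solutions}
\label{sec:reg}

Let $S$ be the Szeg\H{o} projection, that is, the orthogonal projection of $L^2(M,\bC)$ onto $\ker\db$. Embeddability enters the proof only through the following classical fact.

\begin{thm}
\label{thm:dbar}
Let $M^3$ be compact, strictly pseudoconvex and embeddable. There is an operator $K$ from $(0,1)$-forms to functions such that $S\colon H^s\to H^s$ and $K\colon H^s\to H^{s+1/2}$ are bounded for every $s\in\bR$, and
\[ u=Su+K\db u\qquad\text{for every distribution $u$ on $M$.} \]
\end{thm}

Here $K=N\db^{\,*}$, where $N$ is the partial inverse of $\Box_b=\db^{\,*}\db$, which has closed range by~\cite{Kohn}. The mapping properties follow from~\cite[Theorem~24.20 and Corollary~25.67]{BG}. They can also be read off from~\cite[Section~3]{Hsiao}: the operators $S$ and $K^*=\db N$ are pseudodifferential of type $(\frac12,\frac12)$ and of orders $0$ and $-\frac12$, respectively.

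\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Extend~\eqref{eqn:weak} complex-linearly in $v$, and take $v=\bar\varphi$, where $\varphi$ is a smooth CR function on $M$. Then $v_1=0$ and $\Delta_bv=-iTv$. By~\eqref{eqn:E} and~\eqref{eqn:D},
\[ E(w,v)=2\int_M\bigl(Dw\,Tv+Rw_1v_{\bar1}\bigr)=-\bigl\langle2TDw+iR\,Dw+2R_{\bar1}w_1,\,v\bigr\rangle, \]
where the brackets pair a distribution with a test function. Set
\[ g=TDw,\qquad h=iR\,Dw+2R_{\bar1}w_1+\lambda e^{2w}-q . \]
Then $\langle2g+h,\bar\varphi\rangle=0$ for every smooth CR function $\varphi$. Since $S$ is self-adjoint and maps smooth functions to smooth CR functions, $S(2g+h)=0$. Theorem~\ref{thm:dbar} now gives
\begin{equation}
\label{eqn:boot}
g=-\tfrac12Sh+K\db g .
\end{equation}

On each ball $U$ as in Lemma~\ref{lem:potential}, let $f$ be the CR function with real part $w$ provided by that lemma. Then $g=T^2f$ and $Z_{\bar1}f=0$ on $U$, so
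\begin{equation}
\label{eqn:local}
Z_{\bar1}g=[Z_{\bar1},T^2]f,\qquad (T^2+Z_1Z_{\bar1})f=g .
\end{equation}
The commutator has order at most two. The operator $T^2+Z_1Z_{\bar1}$ is elliptic, since its principal symbol at a real covector $\xi$ is $-\xi(T)^2-\abs{\xi(Z_1)}^2$.

We prove by induction on $s\in\{1,\frac32,2,\dotsc\}$ that $f\in H^s_{\mathrm{loc}}(U)$ for every such $U$. The case $s=1$ is Lemma~\ref{lem:potential}. Assume the claim for $s$. Then $w\in H^s(M)$, and $Dw\in H^{s-1}(M)$ because $Dw=Tf$ locally. Moreover $e^{2w}\in H^{s-3/2}(M)$. For $s\leq\frac32$ this follows from~\eqref{eqn:L2}, and for $s\geq2$ it holds because $H^s(M)$ is a Banach algebra. Thus $h\in H^{s-3/2}(M)$.

The first equation in~\eqref{eqn:local} gives $\db g\in H^{s-2}$. Hence $g\in H^{s-3/2}(M)$ by~\eqref{eqn:boot}. Interior elliptic regularity for the second equation in~\eqref{eqn:local} gives $f\in H^{s+1/2}_{\mathrm{loc}}(U)$, which completes the induction. Each $f$ is therefore smooth, and so $w\in\mP$.
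\end{proof}

\end{document}
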